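\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\text{\rm-var}}
\newcommand{\rev}{\operatorname{rev}}

\title{A Short Proof of Well-Posedness for the Rough Schwinger--Dyson and Signature Kernel Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cass, Crisan, Iannucci and Turner proved existence, uniqueness and stability for the Schwinger--Dyson and signature kernel equations driven by geometric rough paths of arbitrary regularity. We give a short proof of these results, in the same spaces and for the same notion of solution.

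We show that Volterra composition against the coordinates of a rough path defines bounded, mutually associative products on two-parameter controlled paths. Associativity comes from a Fubini theorem on the simplex, which we prove by differentiating the integral over a moving rectangle. Existence and global uniqueness then follow from algebra and the factorial decay of the signature. No smooth approximation, localisation or continuation argument is needed.
\end{abstract}

\section{Introduction}

Two kernels on path space can be computed from integral equations in two time parameters. For paths $X$ and $Y$ of bounded variation, the signature kernel solves \cite{SCFLY}
\begin{equation}\label{eq:sig}
K(t,v)=1+\int_0^t\int_0^v K(s,u)\,\langle dX_s,dY_u\rangle .
\end{equation}
The Schwinger--Dyson kernel of Cass and Turner \cite{CT}, a large-dimensional limit of random unitary developments, solves
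\begin{equation}\label{eq:sd}
K(s,t)=1-\int_s^t\int_s^r K(s,u)K(u,r)\,\langle dX_u,dX_r\rangle .
\end{equation}

For rough drivers, Cass, Crisan, Iannucci and Turner \cite{CCIT} read both equations as fixed-point problems for the two-parameter controlled paths of Gerasimovi\v{c}s and Hairer \cite{GH} and Cass and Pei \cite{CP}. They prove that each equation has exactly one solution, that it is given by a signature series, and that it is locally Lipschitz in the driver. The harder case is \eqref{eq:sd}, for which theirs is the only proof we know. They construct an integral over the simplex by comparing Riemann sums with diagonal corrections. Existence is obtained by smooth approximation and stability of this integral. Uniqueness is obtained from three bilinear estimates in rescaled norms, first on small simplices and then by continuation across rectangles.

We reprove both theorems (Theorems~\ref{thm:sig} and~\ref{thm:sd}) from a single structural fact. The products
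\[
(A*_jB)(s,t)=\int_s^t A(s,u)B(u,t)\,d\X^j_u,\qquad j=1,\dots,d,
\]
are bounded on two-parameter controlled paths and satisfy $(A*_iB)*_jE=A*_i(B*_jE)$, all Gubinelli derivatives included. Equation \eqref{eq:sd} becomes
\[
Z=1-\sum_j Z*_jZ*_j1,
\]
and the coordinates of the signature are the products $1*_{j_1}1*_{j_2}\cdots*_{j_n}1$. For any solution, the powers $Z*_{j_1}Z*_{j_2}\cdots*_{j_n}Z$ satisfy a \emph{linear} system. They grow at most exponentially, whereas iterating the system produces signature coordinates, which decay factorially. This gives uniqueness on the whole simplex at once.

Several ingredients have precedents. For smooth drivers, $*_j$ is the classical composition of Volterra; see \cite{Peres}. Cass and Turner prove uniqueness for drivers of bounded variation by iterating the equation and organising the terms by Dyck words \cite[Lemma 3.11]{CT}. For smooth drivers, Aniceto, Cass and Crew \cite{ACC} write \eqref{eq:sd} as a quadratic equation for non-commutative power series, and our existence computation is theirs, carried out for controlled paths. They note that uniqueness among formal series does not directly give uniqueness on path space. Up to sign, the powers of $K$ are the auxiliary processes behind the numerical scheme of \cite{CCIT}; we form them for an arbitrary solution. The shuffle coproduct is used to multiply controlled paths in \cite{CDLF} and to restrict them to a diagonal in \cite{CCIT}. Our contribution is the proof of Fubini's theorem and of associativity for full controlled lifts, and the uniqueness argument built on them.

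We use no result of \cite{CCIT} and no two-parameter integration theory. We quote only one-parameter rough path theory and the recursion for semicircular moments. The other topics of \cite{CCIT}, such as general smooth nonlinearities, random matrix limits and numerical schemes, are not treated.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} recalls the one-parameter theory and defines controlled paths in any number of ordered time variables. Section~\ref{sec:simplex} proves the Fubini theorem and constructs the products $*_j$. Section~\ref{sec:equations} solves the two equations.

\section{Preliminaries for controlled paths}\label{sec:prelim}

\subsection{Review of one-parameter rough path theory}

Let $V=\R^d$, with an orthonormal basis indexed by the letters $1,\dots,d$. We identify words $I,J,L$ with the corresponding orthonormal basis of the tensor algebra $T(V)$ and write its product as concatenation. The part of a tensor $\eta$ of degree $n$ is $\eta^{(n)}$, and $\eta^{<n}$, $\eta^{\ge n}$ have the obvious meaning. For $\rho\ge1$, the norm
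\[
|\eta|_\rho:=\sum_L\rho^{|L|}\,|\langle L,\eta\rangle|
\]
on tensor series is submultiplicative.

Let $\boxtimes$ denote the external tensor product. The shuffle coproduct $\Delta$ is the algebra morphism with $\Delta j=j\boxtimes\emptyset+\emptyset\boxtimes j$ for each letter $j$. It preserves total degree, is coassociative, and has counit $\varepsilon=\langle\emptyset,\cdot\rangle$. We write $\Delta I=\sum I'\boxtimes I''$. The antipode $\overline I=(-1)^{|I|}\rev(I)$ reverses products and satisfies
\begin{equation}\label{eq:antipode}
\sum\overline{I'}\,I''=\varepsilon(I)\,\emptyset .
\end{equation}

Fix $p\ge1$ and put $\kappa=\lfloor p\rfloor$. Let $\X$ be a geometric $p$-rough path on $[0,T]$ with control $\omega$. Multiplying $\omega$ by a constant changes none of the spaces below, so we assume that
\begin{equation}\label{eq:control}
|\X^{(n)}_{s,t}|\le\omega(s,t)^{n/p},\qquad 1\le n\le\kappa .
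\end{equation}
Constants $C\ge1$ depend only on $p$, $d$ and $\omega(0,T)$, and constants $C_\rho$ may also depend on $\rho$.

Lyons' extension theorem \cite[Theorems 3.7 and 3.10]{LCL} extends $\X$ to a multiplicative functional $S=S(\X)$, the signature, with the following properties. There is $c_p<\infty$ such that, if $\widetilde\X$ also satisfies \eqref{eq:control} and $|\X^{(n)}_{s,t}-\widetilde\X^{(n)}_{s,t}|\le\delta\,\omega(s,t)^{n/p}$ for $n\le\kappa$, then for all $n$
\begin{equation}\label{eq:lyons}
|S^{(n)}_{s,t}|\le\frac{c_p^n\,\omega(s,t)^{n/p}}{\Gamma(n/p+1)},
\qquad
|S^{(n)}_{s,t}-\widetilde S^{(n)}_{s,t}|\le\delta\,\frac{c_p^n\,\omega(s,t)^{n/p}}{\Gamma(n/p+1)} .
\end{equation}
The signature is group-like \cite[Theorem 9.5]{FV}, so $\Delta S_{s,t}=S_{s,t}\boxtimes S_{s,t}$ and $\overline{S_{s,t}}=S_{s,t}^{-1}$.

For the stability statements we use the distance $\|\X-\widetilde\X\|_{p\var}:=\max_{1\le n\le\kappa}\|\X^{(n)}-\widetilde\X^{(n)}\|_{p/n\var}$, and we define $\|\X\|_{p\var}$ in the same way. If $\omega$ controls both paths, this distance is at most $C$ times the least $\delta$ allowed above. Our estimates therefore also hold in the distance weighted by a common control.

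\begin{lemma}\label{lem:continuity}
If $\|\X\|_{p\var}+\|\widetilde\X\|_{p\var}\le M$, then for all $s\le t$
\[
|S_{s,t}|_\rho\le C_{p,d,\rho,M},\qquad
|S_{s,t}-\widetilde S_{s,t}|_\rho\le C_{p,d,\rho,M}\,\|\X-\widetilde\X\|_{p\var}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\|\X-\widetilde\X\|_{p\var}$. Apply \eqref{eq:lyons} with the control
\[
\sum_{n=1}^{\kappa}\Bigl(\|\X^{(n)}\|^{p/n}_{p/n\var;[s,t]}+\|\widetilde\X^{(n)}\|^{p/n}_{p/n\var;[s,t]}
+\delta^{-p/n}\|\X^{(n)}-\widetilde\X^{(n)}\|^{p/n}_{p/n\var;[s,t]}\Bigr),
\]
omitting the last term if $\delta=0$. Its value on $[0,T]$ is bounded in terms of $p$ and $M$. Now sum over the levels.
\end{proof}

We need controlled paths of the usual order $\kappa$ and also of order $\kappa+1$. We write the norm as a supremum of linear functionals, because this form extends directly to several variables.

\begin{definition}[Tests and controlled paths]
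Let $m\in\{\kappa,\kappa+1\}$. Consider paths $W$ from a subinterval of $[0,T]$ to $\operatorname{Hom}(T^{<m}(V),\R)$, with the convention $W_t[I]=0$ for $|I|\ge m$. A \emph{test} of order $m$ is a functional
\[
W\mapsto W_t[I]\qquad\text{or}\qquad W\mapsto\gamma\,\bigl(W_t[I]-W_s[\X_{s,t}I]\bigr),
\]
where $|I|<m$, $s\le t$ and $|\gamma|\,\omega(s,t)^{(m-|I|)/p}\le1$. Its \emph{support} is $\{t\}$ or $[s,t]$, respectively. The path $W$ is \emph{controlled of order $m$} if $\|W\|:=\sup_\ell|\ell W|$ is finite, where $\ell$ runs over the tests supported in its interval.
\end{definition}

A real number $z$ is identified with the constant path $z\varepsilon$, whose remainders vanish. Two bounded maps lead from order $\kappa+1$ to order $\kappa$. One is the derivative $(\partial_kW)[I]:=W[Ik]$. The other is truncation, which changes the remainder at $I$ by the admissible term $W_s[\X^{(\kappa-|I|)}_{s,t}I]$.

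For $W$ of order $\kappa$, the sewing lemma \cite{Gub}, \cite[Section 2]{CDLF} provides an integral, linear in $W$ and additive over intervals, with
\begin{equation}\label{eq:sewing}
\Bigl|\int_s^tW\,d\X^j-\sum_{|I|<\kappa}W_s[I]\,\langle Ij,\X_{s,t}\rangle\Bigr|
\le C\|W\|\,\omega(s,t)^{(\kappa+1)/p}.
\end{equation}

\begin{lemma}[Primitives]\label{lem:primitive}
Let $W$ be controlled of order $\kappa$ on $[\alpha,\beta]$. Its $j$-th primitive
\[
P_t[\emptyset]:=\int_\alpha^tW\,d\X^j,\qquad P_t[Ik]:=\delta_{jk}W_t[I],
\]
is controlled of order $\kappa+1$, with $\|P\|\le C\|W\|$. A controlled path of order $\kappa+1$ is determined by its derivatives up to an additive constant.
\end{lemma}

\begin{proof}
The tests of $P$ at the empty word are bounded by \eqref{eq:sewing}. The other tests are zero or are tests of $W$. If a path $Q$ of order $\kappa+1$ has zero derivatives, then $Q[\emptyset]$ has increments $O(\omega(s,t)^{(\kappa+1)/p})$. Since $(\kappa+1)/p>1$, it is constant.
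\end{proof}

\subsection{Controlled paths in several ordered parameters}

\begin{definition}[Controlled fields]\label{def:field}
Fix orders $m_1,\dots,m_n\in\{\kappa,\kappa+1\}$. Let $F$ assign to each $0\le t_1\le\dots\le t_n\le T$ a linear form $F(t_1,\dots,t_n)[I_1,\dots,I_n]$ on $T^{<m_1}(V)\boxtimes\dots\boxtimes T^{<m_n}(V)$. Set
\[
\|F\|:=\sup\,\bigl|(\ell_1\boxtimes\dots\boxtimes\ell_n)F\bigr|,
\]
where $\ell_i$ is a test of order $m_i$ acting on $(t_i,I_i)$, and $\max\operatorname{supp}\ell_i\le\min\operatorname{supp}\ell_{i+1}$ for each $i$. We call $F$ a \emph{field} if $\|F\|<\infty$.
\end{definition}

An identity between fields always means equality at all times and all words. Let $\D$ be the space of fields in two variables of order $\kappa$. The four kinds of pairs of tests measure the coefficients, the two first-order remainders, and the mixed remainder on rectangles contained in the simplex. Hence $\D$ is the space $\D^p_\X(\Delta_{[0,T]},\R)$ of \cite[Section 4.2]{CCIT}, with an equivalent norm. It is complete, because all evaluations are tests and all tests pass to pointwise limits.

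Estimates for fields reduce to estimates in one or two variables. Apply tests with ordered supports to every variable of $F$ except one, or except two neighbours. What remains is a controlled path, or a field in two variables, on the interval left free between the supports, and its norm is at most $\|F\|$. We call this \emph{freezing} the other variables. Tests are finite linear combinations of evaluations, so freezing commutes with linear operations on the remaining variables. For example, derivatives $\partial^u_k$ and truncation in a variable $u$ are bounded on fields.

Two further operations are immediate from the definition. The \emph{juxtaposition} $F(t_1,\dots,t_n)\,G(t_{n+1},\dots,t_{n'})$ is a field of norm at most $\|F\|\|G\|$. A \emph{dummy} variable may be inserted in any position, with $\varepsilon$ acting on its word.

\begin{lemma}[Identification of variables]\label{lem:diagonal}
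Let $r\le r'$ be neighbouring variables of a field $F$, both of order $m$. Then
\[
F|_{r=r'}(\dots,r,\dots)[\dots,I,\dots]:=F(\dots,r,r,\dots)[\dots,\Delta I,\dots],\qquad |I|<m,
\]
is a field of order $m$ in $r$, with norm at most $C\|F\|$. If $m=\kappa+1$, then
\begin{equation}\label{eq:chain}
\partial^r_k\bigl(F|_{r=r'}\bigr)=\bigl(\partial^r_kF+\partial^{r'}_kF\bigr)\big|_{r=r'},
\end{equation}
where $r$ and $r'$ are truncated to order $\kappa$ on the right.
\end{lemma}

\begin{proof}
By freezing, we may assume that $r,r'$ are the only variables. The bound on the coefficients is clear. Fix $s\le t$ and $|I|<m$, and abbreviate $\X=\X_{s,t}$ and $\omega=\omega(s,t)$. For each term $I'\boxtimes I''$ of $\Delta I$, move the first variable from $t$ to $s$, and then the second:
\begin{align*}
F(t,t)[I',I'']&=F(s,t)[\X I',I'']+O\bigl(\|F\|\,\omega^{(m-|I|)/p}\bigr)\\
&=F(s,s)[\X I',\X I'']+O\bigl(\|F\|\,\omega^{(m-|I|)/p}\bigr).
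\end{align*}
The main terms add up to $F(s,s)[(\X\boxtimes\X)\Delta I]$. Since $\X$ is group-like up to degree $\kappa\ge m-1$, the part of $(\X\boxtimes\X)\Delta I$ of total degree less than $m$ is $\Delta\bigl((\X I)^{<m}\bigr)$. It contributes $F|_{r=r'}(s)[\X I]$. Every other term contains levels of $\X$ of total degree at least $m-|I|$, and so is $O(\|F\|\,\omega^{(m-|I|)/p})$. This proves the bound. Equation \eqref{eq:chain} follows from $\Delta(Ik)=(\Delta I)(k\boxtimes\emptyset+\emptyset\boxtimes k)$.
\end{proof}

\emph{From now on, a repeated variable in a formula always denotes this identification}, preceded by truncation if the orders differ. Thus $A(s,u)B(u,t)$ is the juxtaposition $A(s,u)B(u',t)$ with $u=u'$, which is the usual product of controlled paths in $u$. The notation is unambiguous. By coassociativity, successive identifications may be made in any order. They commute with truncation because $\Delta$ preserves degree. By the counit property, identifying a variable with a dummy just removes the dummy.

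\section{Rough integrals on simplices and Volterra products}\label{sec:simplex}

We first define an integral whose limits are themselves controlled variables. Let $F$ be a field of order $\kappa$ in a variable $u$. Fixing the times and words of the other variables gives a controlled path in $u$, on the interval between its neighbours. Let $P$ be the $j$-th primitive of this path, and set
\begin{equation}\label{eq:integral}
\Bigl(\int_a^bF\,d\X^j_u\Bigr)[\dots,I,J,\dots]:=\varepsilon(I)\,P_b[J]-P_a[I]\,\varepsilon(J).
\end{equation}
In short, the integral is $P(b)-P(a)$, and $u$ is replaced by two neighbouring variables $a\le b$. We write $F(b)$ for $F$ with $u$ renamed $b$ and with $a$ inserted as a dummy, and similarly $F(a)$.

\begin{lemma}[Rules of integration]\label{lem:rules}
Formula \eqref{eq:integral} defines a field of order $\kappa+1$ in $a$ and $b$, with norm at most $C\|F\|$. Moreover:
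\begin{enumerate}
\item[(a)] $\partial^b_k\int_a^bF\,d\X^j_u=\delta_{jk}F(b)$, \quad $\partial^a_k\int_a^bF\,d\X^j_u=-\delta_{jk}F(a)$, \quad and \ $\int_a^aF\,d\X^j_u=0$.
\item[(b)] If $G$ has order $\kappa+1$ in $u$, then $\sum_k\int_a^b\partial^u_kG\,d\X^k_u=G(b)-G(a)$.
\item[(c)] Integration commutes with juxtaposition, and with derivatives, truncations and identifications in the other variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant to $P$ does not change \eqref{eq:integral}. The right-hand side therefore depends only on the integrand on $[a,b]$, and it does so linearly. Hence it commutes with finite linear combinations of evaluations in the other variables. This gives (c), and it allows us to freeze the other variables, after which the norm is at most $2\|P\|\le C\|F\|$. The first two identities in (a) are read off from the definition of $P$. The third is the counit property, which turns $P(b)-P(a)$ into $P(a)-P(a)$. Finally, $G$ and the sum over $k$ of the $k$-th primitives of $\partial_k^uG$ have the same derivatives, so (b) follows from Lemma~\ref{lem:primitive}.
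\end{proof}

A limit of integration may already be a variable of the integrand. In accordance with our convention, we then integrate between new variables and identify afterwards. The rules above suffice to run the elementary proof of Fubini's theorem on a triangle.

\begin{proposition}[Fubini theorem on the simplex]\label{prop:fubini}
Let $H(x,u,v,y)$ be a field of order $\kappa$ in each variable. Then, as fields of order $\kappa$ in $(x,a,b,y)$,
\begin{equation}\label{eq:fubini}
\int_a^b\Bigl(\int_a^vH\,d\X^i_u\Bigr)d\X^j_v=\int_a^b\Bigl(\int_u^bH\,d\X^j_v\Bigr)d\X^i_u .
\end{equation}
\end{proposition}

\begin{proof}
The integral over the rectangle $[a,r]\times[r',b]$,
\[
R:=\int_{r'}^b\Bigl(\int_a^rH\,d\X^i_u\Bigr)d\X^j_v,
\]
is a field in $(x,a,r,r',b,y)$ of order $\kappa+1$ in $r$ and $r'$. Truncate the other variables to order $\kappa$, and put $G:=R|_{r=r'}$. By \eqref{eq:chain} and rules (a) and (c),
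\[
\partial^r_kG=\delta_{ik}\int_r^bH(x,r,v,y)\,d\X^j_v-\delta_{jk}\int_a^rH(x,u,r,y)\,d\X^i_u .
\]
Integrate in $r$ from $a$ to $b$ against $\X^k$, and sum over $k$. On the right we obtain the difference of the two sides of \eqref{eq:fubini}. On the left, rule (b) gives $G|_{r=b}-G|_{r=a}$. In $G|_{r=b}$ the outer integral is $\int_b^b$, and in $G|_{r=a}$ the inner integral is $\int_a^a$. Both terms vanish by (a) and (c).
\end{proof}

\begin{remark}[Agreement with the integral of \cite{CCIT}]\label{rem:same}
\upshape
Let $H^{ij}\in\D$ be the coordinates of a $\operatorname{Hom}(V\boxtimes V,\R)$-valued integrand, and let $\Phi(a,b)$ be the sum over $i,j$ of the fields \eqref{eq:fubini}. Denote the inner integrals by $\mathcal L^j(a,v)=\sum_i\int_a^vH^{ij}d\X^i_u$ and $\mathcal U^i(u,b)=\sum_j\int_u^bH^{ij}d\X^j_v$. Written out with one-parameter integrals, our definitions give
\begin{align*}
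\mathcal L^j(a,v)[\emptyset,J]&=\sum_i\Bigl(\int_a^vH^{ij}(\cdot,v)[\cdot,J]\,d\X^i+\sum_{J'=Li}H^{ij}(v,v)[L,J'']\Bigr),\\
\mathcal U^i(u,b)[I,\emptyset]&=\sum_j\Bigl(\int_u^bH^{ij}(u,\cdot)[I,\cdot]\,d\X^j-\sum_{I''=Lj}H^{ij}(u,u)[I',L]\Bigr),
\end{align*}
where the inner sums run over those terms of $\Delta J$ and $\Delta I$ that have the indicated last letter. These are the paths $L$ and $U$ of \cite[Section 3]{CCIT}, and the inner sums are the diagonal corrections defined there. The two sides of \eqref{eq:fubini} then give
\begin{align*}
\Phi(a,b)[\emptyset,\emptyset]&=\textstyle\sum_j\int_a^b\mathcal L^j(a,\cdot)[\emptyset,\cdot]\,d\X^j,
&\Phi(a,b)[\emptyset,Jj]&=\mathcal L^j(a,b)[\emptyset,J],\\
\Phi(a,b)[Ii,\emptyset]&=-\,\mathcal U^i(a,b)[I,\emptyset],
&\Phi(a,b)[Ii,Jj]&=-H^{ij}(a,b)[I,J].
\end{align*}
These four formulas define the controlled lift $I^\Delta_\X(H)$ in \cite{CCIT}. When the integrand also depends on the initial time, that time is kept as a separate parameter $x$ in \cite[Section 4]{CCIT}, and the lift is then composed with $\Delta\boxtimes\mathrm{id}$ at $x=a$. This is our identification $x=a$. The two constructions thus agree in every component.
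\end{remark}

\begin{proposition}[Volterra products]\label{prop:volterra}
For each letter $j$, the formula
\[
(A*_jB)(s,t):=\int_s^tA(s,u)B(u,t)\,d\X^j_u
\]
defines a bilinear map $\D\times\D\to\D$. For all $A,B,E\in\D$ and all letters $i,j$,
\[
\|A*_jB\|\le C\|A\|\|B\|,\qquad (A*_iB)*_jE=A*_i(B*_jE).
\]
\end{proposition}

\begin{proof}
The product consists of a juxtaposition, an integration, truncations and three identifications, each of which is bounded. For associativity, apply Proposition~\ref{prop:fubini} to
\[
H(x,u,v,y)=A(x,u)B(u,v)E(v,y)
\]
and identify $x=a$ and $b=y$. By rule (c), the factor $E(v,y)$ comes out of the inner integral on the left of \eqref{eq:fubini}, and the factor $A(x,u)$ comes out of the inner integral on the right. The two sides become $(A*_iB)*_jE$ and $A*_i(B*_jE)$.
\end{proof}

We omit brackets in iterated products from now on. The products of the constant field $1$ turn out to be the coordinates of the signature. For each word $L$ define
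\[
\bS^L(s,t)[I,J]:=\langle L,\overline I\,S_{s,t}\,J\rangle .
\]

\begin{lemma}[The signature]\label{lem:signature}
The fields $\bS^L$ belong to $\D$, and $\bS^\emptyset=1$. For every $\rho\ge1$ and all words $I,J,L$,
\[
\|\bS^L\|\le C_\rho\,\rho^{-|L|},\qquad \bS^I*_j\bS^J=\bS^{IjJ}.
\]
\end{lemma}

\begin{proof}
Put $x^L_t[J]:=\langle L,S_{0,t}J\rangle$ for $|J|\le\kappa$. By multiplicativity of $S$,
\[
x^L_t[J]-x^L_s[\X_{s,t}J]=\bigl\langle L,\,S_{0,s}\,S_{s,t}^{\ge\kappa+1-|J|}\,J\bigr\rangle .
\]
By \eqref{eq:lyons}, we have $|S^{\ge n}_{s,t}|_\rho\le C_\rho\,\omega(s,t)^{n/p}$ for $0\le n\le\kappa+1$. Hence $x^L$ is controlled of order $\kappa+1$, with norm at most $C_\rho\rho^{-|L|}$. Since $\overline I\,S_{s,t}J=\overline{S_{0,s}I}\;S_{0,t}J$,
\[
\bS^L(s,t)=\sum_{L=L_1L_2}(-1)^{|L_1|}\,x^{\rev(L_1)}(s)\,x^{L_2}(t).
\]
So $\bS^L$ is a field of order $\kappa+1$ in both variables, with norm at most $(|L|+1)\,C_\rho\,\rho^{-|L|}$. Replacing $\rho$ by $2\rho$ absorbs the factor $|L|+1$.

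By definition $\partial^t_k\bS^{Lj}=\delta_{jk}\bS^L$. By \eqref{eq:antipode}, identifying the two variables of $\bS^{Lj}$ gives zero. Rule (b) therefore yields $\bS^L*_j1=\bS^{Lj}$. The general product formula follows by associativity and induction on $|J|$.
\end{proof}

\section{The two kernel equations}\label{sec:equations}

As in \cite{CCIT}, a solution is a two-parameter controlled path that equals the controlled lift of the right-hand side of the equation, in every component.

\subsection{The signature kernel}

Let $\Y$ be a geometric $q$-rough path on $[0,T']$ with values in $V$. In this subsection constants may also depend on $q$ and the control of $\Y$. Define $\D_{\X,\Y}$ as in Definition~\ref{def:field}, on the rectangle $[0,T]\times[0,T']$, with tests of order $\kappa$ for $\X$ in the first variable, tests of order $\lfloor q\rfloor$ for $\Y$ in the second, and no condition on the supports. This is the Banach space $\D^{p,q}_{\X,\Y}$ of \cite{CCIT}.

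Let $\mathcal I_j$ be the $j$-th primitive against $\X$ in the first variable, started at $0$ and truncated. Define $\mathcal J_j$ in the same way, against $\Y$ in the second variable. By freezing, these operators are bounded on $\D_{\X,\Y}$.

We claim that $\mathcal I_i\mathcal J_jZ=\mathcal J_j\mathcal I_iZ$. This is immediate from the definitions except in the component $[\emptyset,\emptyset]$. Let $\mu$ and $\nu$ be bounded functionals on controlled paths, acting on the first and second variable. By freezing, $\mu(\nu Z)$ and $\nu(\mu Z)$ are both bounded by $\|\mu\|\|\nu\|\|Z\|$. They agree when $\mu$ and $\nu$ are compensated Riemann sums, and by \eqref{eq:sewing} these sums converge to the integrals in the dual norms. So both iterated integrals equal the limit of the double Riemann sums, which proves the claim.

That limit is the joint integral of \cite{CP}, and the other components of $\mathcal I_i\mathcal J_jZ$ are those that define its controlled lift in \cite[Section 2]{CCIT}. The rough form of \eqref{eq:sig} is therefore
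\begin{equation}\label{eq:roughsig}
Z=1+\mathcal NZ,\qquad \mathcal N:=\sum_j\mathcal I_j\mathcal J_j .
\end{equation}

\begin{theorem}[Well-posedness of the signature kernel equation]\label{thm:sig}
Equation \eqref{eq:roughsig} has exactly one solution in $\D_{\X,\Y}$, namely
\[
K^{\X,\Y}(t,v)[I,J]=\bigl\langle S(\X)_{0,t}\,I,\ S(\Y)_{0,v}\,J\bigr\rangle .
\]
If $\|\X\|_{p\var}+\|\widetilde\X\|_{p\var}+\|\Y\|_{q\var}+\|\widetilde\Y\|_{q\var}\le M$, then the components $[\emptyset,\emptyset]$ satisfy
\[
\|K^{\X,\Y}-K^{\widetilde\X,\widetilde\Y}\|_\infty\le C_{p,q,d,M}\bigl(\|\X-\widetilde\X\|_{p\var}+\|\Y-\widetilde\Y\|_{q\var}\bigr).
\]
\end{theorem}

\begin{proof}
For $L=l_1\cdots l_n$ write $\mathcal I_L=\mathcal I_{l_n}\cdots\mathcal I_{l_1}$, and similarly $\mathcal J_L$. On the slice $t\mapsto A(0,t)[\emptyset,\cdot]$ of a field $A\in\D$, the map $A\mapsto A*_k1$ acts as $\mathcal I_k$. Given a controlled path $W$, take $A(s,t)=W(t)$. Then $\mathcal I_{jL}W$ is the slice of $A*_j\bS^L$. Proposition~\ref{prop:volterra} and Lemma~\ref{lem:signature} now give $\|\mathcal I_L\|\le C_\rho\rho^{-|L|}$ on controlled paths, and hence on $\D_{\X,\Y}$ by freezing. The same holds for $\mathcal J_L$. Thus
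\[
\|\mathcal N^n\|=\Bigl\|\sum_{|L|=n}\mathcal I_L\mathcal J_L\Bigr\|\le C_\rho\,d^n\rho^{-2n}.
\]
Taking $\rho^2>d$, we see that $\mathrm{id}-\mathcal N$ is invertible, and the unique solution is $\sum_L\mathcal I_L\mathcal J_L1$. Since $\mathcal I_L1$ is the slice $\langle L,S(\X)_{0,t}\,\cdot\,\rangle$ of $\bS^L$, and likewise for $\mathcal J_L1$, this sum is $K^{\X,\Y}$. Stability follows from $|\langle\eta,\xi\rangle|\le|\eta|_1|\xi|_1$ and Lemma~\ref{lem:continuity}.
\end{proof}

\subsection{The Schwinger--Dyson kernel}

By Remark~\ref{rem:same}, the controlled lift that \cite{CCIT} assigns to the integral in \eqref{eq:sd} is the field
\[
\sum_j\int_s^t\Bigl(\int_s^rZ(s,u)Z(u,r)\,d\X^j_u\Bigr)d\X^j_r=\sum_j(Z*_jZ)*_j1 .
\]
The rough Schwinger--Dyson equation is therefore
\begin{equation}\label{eq:roughsd}
Z=1-\sum_jZ*_jZ*_j1,\qquad Z\in\D .
\end{equation}

Let $\varphi$ be the moment functional of $d$ free standard semicircular variables, and put $c(L):=(\sqrt{-1})^{|L|}\varphi(L)$. The Schwinger--Dyson relations $\varphi(Lj)=\sum_{L=IjJ}\varphi(I)\varphi(J)$ of \cite[Lemma 5.4.7]{AGZ} become
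\begin{equation}\label{eq:moments}
c(\emptyset)=1,\qquad c(Lj)=-\sum_{L=IjJ}c(I)\,c(J).
\end{equation}
By induction, $c$ is real, vanishes on words of odd length, and is bounded in absolute value by the $n$-th Catalan number on words of length $2n$. In particular $|c(L)|\le2^{|L|}$.

\begin{theorem}[Well-posedness of the Schwinger--Dyson kernel equation]\label{thm:sd}
Let $p\ge1$ and let $\X$ be a geometric $p$-rough path on $[0,T]$. The series
\[
K:=\sum_Lc(L)\,\bS^L
\]
converges absolutely in $\D$, and $K$ is the only solution of \eqref{eq:roughsd} in $\D$. Its component $[\emptyset,\emptyset]$ is the Schwinger--Dyson kernel $\sum_Lc(L)\langle L,S_{s,t}\rangle$. If $\|\X\|_{p\var}+\|\widetilde\X\|_{p\var}\le M$, then the corresponding kernels satisfy
\[
\|K-\widetilde K\|_\infty\le C_{p,d,M}\,\|\X-\widetilde\X\|_{p\var}.
\]
\end{theorem}

\begin{proof}
\emph{Existence.} Absolute convergence follows from Lemma~\ref{lem:signature} with $\rho>2d$. The products are bounded, so we may multiply term by term. Lemma~\ref{lem:signature} and \eqref{eq:moments} give
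\[
\sum_jK*_jK*_j1=\sum_{j,I,J}c(I)c(J)\,\bS^{IjJj}=-\sum_{j,L}c(Lj)\,\bS^{Lj}=1-K .
\]

\emph{Uniqueness.} For a solution $Z$, define its powers by $Z_\emptyset:=Z$ and $Z_{Lj}:=Z_L*_jZ$. Multiplying \eqref{eq:roughsd} on the left by $Z_L$ and using associativity, we obtain the linear system
\[
Z_\emptyset=1-\sum_kZ_k*_k1,\qquad Z_{Lj}=Z_L*_j1-\sum_kZ_{Ljk}*_k1 .
\]
Let $Z'$ be another solution, and let $N\ge1$ bound $\|Z\|$ and $\|Z'\|$. The differences $D_L:=Z_L-Z'_L$ satisfy the same system without the constant term $1$. Thus each $D_L$ is a sum of at most $d+1$ terms $\pm D_{I}*_k1$ with $|I|\le|L|+1$. We substitute this repeatedly, using $1*_k\bS^J=\bS^{kJ}$. After $n$ steps, $D_\emptyset=Z-Z'$ is a sum of at most $(d+1)^n$ terms
\[
\pm\,D_I*_k\bS^J,\qquad |I|\le n,\quad |J|=n-1 .
\]
With the constant $C$ of Proposition~\ref{prop:volterra}, we have $\|D_I\|\le2N(CN)^{|I|}$. Hence, by Lemma~\ref{lem:signature},
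\[
\|Z-Z'\|\le(d+1)^n\cdot C\cdot2N(CN)^n\cdot C_\rho\,\rho^{1-n}.
\]
Choose $\rho>(d+1)CN$ and let $n\to\infty$. This gives $Z=Z'$.

\emph{Stability.} Since $|c(L)|\le2^{|L|}$, the two kernels differ at $(s,t)$ by at most $|S_{s,t}-\widetilde S_{s,t}|_\rho$ with $\rho=2$. Lemma~\ref{lem:continuity} gives the estimate.
\end{proof}

\end{document}
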